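\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{On the exact range of the non-Abelian Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maurer--Cartan equation, Lie superalgebras, flat
superconnections, profinite completion, acyclic manifolds, Lie algebroids}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\curv}{\mathbf{curv}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathbf B}
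\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\begin{abstract}
Voronov proved that on a contractible supermanifold every odd Lie
superalgebra valued form with $d\om+\om^2=0$ is gauge-equivalent to a
constant. For finite-dimensional Lie supergroups we replace
contractibility by necessary and sufficient conditions. On a
supermanifold of finite homotopy type, the statement holds for all smooth
families of forms exactly when the supermanifold is acyclic and has no
non-trivial finite coverings. More generally, a map between such
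supermanifolds induces bijections on the gauge classes of flat families
if and only if it is a profinite equivalence.

For individual forms we obtain a criterion valid on every connected
supermanifold. Some simply connected non-contractible manifolds satisfy it.
\end{abstract}
\maketitle

\section{Introduction}

A Lie algebra valued $1$-form $\om$ that is \emph{flat},
\begin{equation}\label{eq.mc}
    d\om+\om^2=0\,,
\end{equation}
can be written as $-dg\,g^{-1}$ on any simply connected manifold. (We use
matrix notation, so $\om^2=\frac12[\om,\om]$.) Voronov's non-Abelian
Poincar\'e lemma \cite[Theorem~3.1]{Vor} treats inhomogeneous odd forms
with values in the Lie superalgebra $\fg$ of a Lie supergroup $G$. It
says that on a \textbf{contractible} supermanifold $M$ every solution
of~\eqref{eq.mc} is
\begin{equation}\label{eq.const}
    \om=gCg^{-1}-dg\,g^{-1}\,,
\end{equation}
where $g$ is an even $G$-valued form and $C$ is an odd constant with
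$C^2=0$. The proof integrates along a contraction of $M$. The same method
shows that homotopy equivalences induce bijections on gauge classes of
flat forms.

Neither the statement for $1$-forms nor the Abelian Poincar\'e lemma needs
contractibility. We determine what is really needed for~\eqref{eq.const},
when $G$ runs over all finite-dimensional Lie supergroups.

The answer is simplest if the forms may depend on even and odd
parameters, as is natural in supergeometry. Let $M$ and $N$ be connected
and have the homotopy types of finite complexes. We prove that \emph{a
map $f\colon M\to N$ induces bijections on the gauge classes of families
of flat forms, for all $G$, if and only if it is a profinite equivalence}
(Theorem~\ref{thm.main}). This means that $f$ induces isomorphisms of the
profinite fundamental groups and of the integral homology of all finite
coverings. Taking $N$ to be a point, we find that \eqref{eq.const} holds
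in all families exactly when
\begin{equation}\label{eq.crit}
    \widetilde H_*(M;\ZZ)=0\quad\text{and}\quad \widehat{\pi_1M}=1\,.
\end{equation}
The equivalence here is strict gauge equivalence. The supergroup need not
be linear or algebraic, no $\ZZ$-grading is assumed, and the conjugacy
class of $C$ may jump with the parameters.

Without parameters, no finiteness assumption is required
(Theorem~\ref{thm.single}). Formula~\eqref{eq.const} holds for all flat
forms on a connected $M$ if and only if $M$ has the real cohomology of a
point, $\pi_1M$ has no non-trivial finite-dimensional representations,
and all principal bundles over $M$ with compact connected structure group
are trivial. The first two conditions come from the two classical cases.
The third does not follow from them, and it is necessary even though
$\om$ itself is a superconnection in a trivial bundle.

We give examples, including an application to Lie algebroids. Earlier
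work and the origin of the methods are discussed in the last section.

\section{Profinite equivalences and monodromy groups}

Supermanifolds and Lie supergroups are real, smooth and
finite-dimensional. Topological terms applied to a supermanifold $M$
refer to the underlying manifold $M_\red$. We write $G_0$ for $G_\red$
and put $I=[0,1]$.

Let $S$ be a supermanifold of parameters. An \emph{$S$-family} of odd
forms on $M$ is an odd $\fg$-valued function $\om$ on $\Pi TM\times S$.
The differential $d$ acts along $M$ only, and $\curv\om=d\om+\om^2$. A
\emph{gauge transformation} is a map $g\colon\Pi TM\times S\to G$. It
acts by $g\cdot\om=g\om g^{-1}-dg\,g^{-1}$. Let
\[
    \cM(M;G,S)
\]
be the set of gauge classes of flat $S$-families.

We use the following result \cite[Corollary~2.1]{Vor}: \emph{the
pull-backs of a flat form along homotopic maps are gauge-equivalent.} The
gauge transformation is found by solving an ordinary differential
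equation, so the result holds for families too. Every supermanifold is
isomorphic to $\Pi E$ for a vector bundle $E$ (Batchelor's theorem), and
so has a smooth deformation retraction onto its underlying manifold.
Hence $\cM(M;G,S)$ is a functor of the homotopy type of $M_\red$. We
refer to this as \emph{homotopy invariance}. It applies to manifolds with
boundary as well.

We say that $M$ is of \emph{finite type} if it is homotopy equivalent to
a finite complex. A map $f\colon M\to N$ of connected spaces of finite
type is a \emph{profinite equivalence} if
\begin{itemize}
\item[(P1)] it induces an isomorphism of the profinite completions
$\widehat{\pi_1M}\to\widehat{\pi_1N}$;
\item[(P2)] for every finite covering $N'\to N$, the map $f^*N'\to N'$
induces an isomorphism in integral homology.
\end{itemize}
The name refers to the completion of Artin and Mazur~\cite{AM}.

By taking regular neighbourhoods of a simplicial mapping cylinder, we may
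replace $f$, up to homotopy equivalences, by an inclusion
$Y_0\subset\operatorname{int}Y$ of compact connected manifolds with
boundary of the same dimension. If this inclusion is a profinite
equivalence, we call $(Y,Y_0)$ a \emph{profinite pair}.

\begin{lm}\label{lm.vanish}
Let $(Y,Y_0)$ be a profinite pair. Then $H^*(Y,Y_0;V)=0$ if $V$ is a
local system on $Y$ of \textup{(a)} Abelian groups, with finite monodromy
group; \textup{(b)} finite-dimensional real vector spaces; or
\textup{(c)} finitely generated Abelian groups.
\end{lm}

\begin{proof}
(a) Take a finite Galois covering trivializing $V$, with group $\Gamma$.
By (P2), its relative cellular chains form a bounded acyclic complex of
free $\ZZ\Gamma$-modules. Such a complex is contractible.

(b) We have $V=V'\otimes_R\RR$, where $V'$ has fiber $R^n$ for a finitely
generated subring $R\subset\RR$. The relative cochains with coefficients
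in $V'$ form a bounded complex of finitely generated free $R$-modules.
The quotients of $R$ by maximal ideals are finite fields. So by (a) this
complex is acyclic modulo each maximal ideal. By Nakayama's lemma and
descending induction on the degree, it is contractible. It remains so
after tensoring with $\RR$.

(c) Apply (a) to the torsion of $V$, and the argument of (b) with $R=\ZZ$
to the quotient by the torsion.
\end{proof}

Let $G$ be connected and let $C\in\fg_{\bar1}$ satisfy $[C,C]=0$. Put
\[
    \delta=\ad C\,,\qquad Z=\{z\in G_0 \mid zCz^{-1}=C\}\,,\qquad
    \fb=\delta\fg_{\bar1}\,.
\]
Since $\delta^2=0$, the space $\fb$ is a $Z$-invariant ideal in the Lie
algebra of $Z$. Let $B\subset Z$ be the corresponding connected normal
subgroup. It need not be closed. The monodromy of a flat odd form will
take values in the abstract group $Z/B$.

We need two classical results. The first is Grothendieck's theorem
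\cite[Th\'eor\`eme~1.2]{Gro}: \emph{a homomorphism of finitely generated
groups inducing an isomorphism of profinite completions induces an
equivalence of the categories of finite-dimensional real
representations.} The second is due to Chevalley (see \cite[\S7.9]{Bor}):
\emph{if $L$ is the Zariski closure of a connected Lie subgroup
$H\subset GL_n(\RR)$, closed or not, then $[L^0,L^0]=[H,H]$.} Here $L^0$
is the identity component in the usual topology. It has finite index
in~$L$.

\begin{lm}\label{lm.mono}
\textup{(a)} For a profinite pair $(Y,Y_0)$, every homomorphism
$\pi_1Y_0\to Z/B$ factors through $\pi_1Y$.

\textup{(b)} A group without non-trivial finite-dimensional real
representations has no non-trivial homomorphisms to $Z/B$.
\end{lm}

\begin{proof}
We first connect $Z/B$ with an algebraic group by a chain
\begin{equation}\label{eq.chain}
    Z/B\twoheadrightarrow K_1\subset K_2\twoheadrightarrow K_3\subset K_4\,.
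\end{equation}
Let $L$ be the Zariski closure of $\Ad G_0$ in $GL(\fg)$. It consists of
automorphisms of $\fg$. Let $J$ be the stabilizer of $C$ in $L^0$. It is
open in a real algebraic group, so it has finitely many components. It
preserves $\fb$, so it normalizes $\Ad B$. By Chevalley's theorem,
$[J,J]\subset J\cap\Ad G_0=\Ad Z$. Put
\[
    K_1=\Ad Z/\Ad B\,,\qquad K_2=J/\Ad B\,.
\]
Then $K_1\supset[K_2,K_2]$. The kernel of $Z/B\to K_1$ is central,
because $G_0$ is connected.

Let $K_3$ be the image of $K_2$ in the sum of the representation
$\operatorname{Lie}J/\ad\fb$ and the regular representation of $J/J^0$.
Suppose $j\in J^0$ acts trivially on $\operatorname{Lie}J/\ad\fb$. For
$x\in\operatorname{Lie}J$, the path $j\exp(tx)j^{-1}\exp(-tx)$ has
logarithmic derivative in $\ad\fb$, so it lies in $\Ad B$. Thus the
kernel of $K_2\to K_3$ is central in $J^0/\Ad B$. It is therefore
Abelian, and $K_2$ acts on it through the finite group $J/J^0$. Finally,
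let $K_4$ be the Zariski closure of $K_3$. Chevalley's theorem for the
image of $J^0$ gives $K_3\supset[K_4^0,K_4^0]$.

A group as in (b) has no non-trivial Abelian quotient, since such a
quotient would have a non-trivial character. So (b) follows
from~\eqref{eq.chain}.

To prove (a), call a group $K$ \emph{admissible} if every homomorphism
$\pi_1Y_0\to K$ factors through $\pi_1Y$. We make three observations.

1) \emph{Real linear algebraic groups are admissible.} By Grothendieck's
theorem a representation of $\pi_1Y_0$ extends to $\pi_1Y$, and the two
groups have the same invariant subspaces in all associated tensor
representations. Hence their images have the same Zariski closure
\cite[\S5.1]{Bor}.

2) \emph{If $K$ is admissible, $D$ is normal in $K$ and $K/D$ is
virtually Abelian, then every subgroup containing $D$ is admissible.}
Indeed, take $\rho\colon\pi_1Y\to K$. Its image in $K/D$ is finitely
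generated and virtually Abelian, so all subgroups of this image are
closed in its profinite topology. The image of $\pi_1Y_0$ is dense in it
by (P1). Thus $\rho(\pi_1Y)\subset\rho(\pi_1Y_0)D$.

3) \emph{If $A$ is a normal Abelian subgroup on which $K$ acts through a
finite group, and $K/A$ is admissible, then $K$ is admissible.} Indeed,
the only obstruction to lifting a map $Y\to\BB(K/A)$ to the classifying
space $\BB K$, relative to $Y_0$, lies in $H^2(Y,Y_0;A)$. This group is
zero by Lemma~\ref{lm.vanish}(a).

Going along~\eqref{eq.chain} from right to left and applying 1), 2), 3),
2), 3) in turn, we see that $Z/B$ is admissible.
\end{proof}

\section{`Adapted forms' and an extension theorem}

We shall extend flat forms across a profinite pair: first one form, then
a family near one value of the parameters, and then a whole family. Until
Theorem~\ref{thm.suff}, the supergroup $G$ is connected.

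Let $Z^\flat$ be the group $Z$ with the Lie group structure in which $B$
is the identity component. (It may have uncountably many components.) A
\emph{$C$-structure} on an ordinary manifold $Y$ is a principal
$Z^\flat$-bundle $P$ with a trivialization of the associated
$G_0$-bundle. It is given by an open cover and maps $g_i\colon U_i\to G_0$
such that the $g_ig_j^{-1}$ are smooth maps to $Z^\flat$. An odd form
$\alpha$ is \emph{adapted} to $P$ if
\[
    g_i\cdot\alpha=C+A_i+(\text{forms of degree}\geq2)\,,
    \qquad A_i\in\Omega^1(U_i,\fb)\,.
\]
Thus an adapted form is the same as a connection $\nabla$ in $P$ together
with an odd form $\alpha_+=\alpha_2+\alpha_3+\cdots$ with values in
$E=P\times_{Z^\flat}\fg$. Here subscripts denote form degree. If
$F_\nabla$ is the curvature of $\nabla$, then
\begin{equation}\label{eq.curv}
    \curv\alpha=F_\nabla+\delta\alpha_++\nabla\alpha_++\alpha_+^2\,.
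\end{equation}
The operator $\delta$ has constant rank on $E$, so
$\cH=\ker\delta/\im\delta$ is a vector bundle. We have
$[\delta x,y]=\delta[x,y]$ whenever $\delta y=0$. Hence $\fb$ acts
trivially on the fiber of $\cH$, and $\nabla$ makes $\cH$ a local system.

\begin{lm}\label{lm.adapt}
A flat form $\om$ on a connected manifold is adapted to some
$C$-structure, where $C$ is the value of $\om_0$ at a base point.
\end{lm}

\begin{proof}
In degrees $0$, $1$ and $2$, equation~\eqref{eq.mc} reads
\[
    \om_0^2=0\,,\qquad d\om_0+[\om_1,\om_0]=0\,,\qquad
    d\om_1+\om_1^2=-[\om_0,\om_2]\,.
\]
So $\om_0$ is parallel for the $G_0$-connection $d+\om_1$, and all its
values are conjugate to $C$. Over a coordinate ball (or half-ball),
choose the gauge given by radial parallel transport, normalized so that
$\om_0=C$ at the centre. Then $\om_0=C$ on the whole ball, and the
curvature of $\om_1$ takes values in $\fb$. In a radial gauge the
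connection form is a radial integral of the curvature, so it also takes
values in $\fb$. The transition function $z$ between two such gauges
takes values in $Z$, and $dz\,z^{-1}=zA_jz^{-1}-A_i$ takes values
in~$\fb$. Hence $z$ is a smooth map to $Z^\flat$.
\end{proof}

\begin{lm}\label{lm.higher}
Let $Y$ be a manifold with a $C$-structure $P$, and let
$Y_0\subset\operatorname{int}Y$ be a closed subset of $Y$ that is a
submanifold with boundary of codimension zero. If $H^k(Y,Y_0;\cH)=0$ for
$k\geq3$, then every flat form $\om$ on $Y_0$ adapted to $P$ extends to a
flat form on $Y$.
\end{lm}

\begin{proof}
Extend the connection $\nabla$ to $Y$. Its curvature takes values in
$\im\delta$. Since $\delta$ has constant rank, $\om_2$ has an extension
$\alpha_2$ with $\delta\alpha_2=-F_\nabla$. Extend the higher components
arbitrarily. By~\eqref{eq.curv}, the curvature $\Phi$ of the resulting
adapted form $\alpha$ starts in degree at least $3$. It vanishes on $Y_0$.

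Suppose $\Phi$ starts in degree $k\geq3$. The Bianchi identity
$d\Phi+[\alpha,\Phi]=0$ gives
\[
    \delta\Phi_k=0\,,\qquad \nabla\Phi_k+\delta\Phi_{k+1}=0\,.
\]
So $\Phi_k$ defines a closed $\cH$-valued form vanishing on $Y_0$. The
forms vanishing on $Y_0$ compute $H^*(Y,Y_0;\cH)$. Hence
$\Phi_k=\nabla\beta+\delta\gamma$, where $\beta$ and $\gamma$ are odd
$E$-valued forms of degrees $k-1$ and $k$, vanishing on $Y_0$, and
$\delta\beta=0$. The form $\alpha-\beta-\gamma$ is again an adapted
extension of $\om$. By~\eqref{eq.curv} its curvature starts in degree at
least $k+1$, since the change in $\alpha_+^2$ has degree at least
$2+(k-1)$. After finitely many steps the curvature is zero.
\end{proof}

\begin{prop}\label{pr.one}
For a profinite pair $(Y,Y_0)$, every flat form on $Y_0$ extends to a
flat form on $Y$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm.adapt} the form is adapted to a $C$-structure $P$ on
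$Y_0$. Consider the classifying map of $P$ and the fibration
\[
    \BB B\to\BB Z^\flat\to\BB(Z/B)\,.
\]
By Lemma~\ref{lm.mono}(a), the composite $Y_0\to\BB(Z/B)$ extends to $Y$.
The fiber $\BB B$ is simply connected and has finitely generated homotopy
groups. The obstructions to lifting the extension to $\BB Z^\flat$,
relative to $Y_0$, lie in $H^{k+1}(Y,Y_0;\pi_k\BB B)$ with local
coefficients. They vanish by Lemma~\ref{lm.vanish}(c). So $P$ extends
to~$Y$. The trivialization of the associated $G_0$-bundle extends too,
because $H^{k+1}(Y,Y_0;\pi_kG_0)=0$. As usual, these extensions can be
taken smooth. Now apply Lemmas~\ref{lm.vanish}(b) and~\ref{lm.higher}.
\end{proof}

In a family the rank of $\delta$ may jump, and the above argument does
not apply. Instead we use the fact that the relative deformation complex
is acyclic, whatever this rank is.

\begin{prop}\label{pr.local}
Let $f\colon M\to N$ be a profinite equivalence and $\om$ a flat
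$S$-family on $M$. Every point of $S$ has a neighbourhood $U$ over which
$\om$ is gauge-equivalent to the pull-back of a flat $U$-family on $N$.
\end{prop}

\begin{proof}
By homotopy invariance we may replace $f$ by a profinite pair $(Y,Y_0)$.
Take even and odd coordinates $(v,\theta)$ on $S$ centred at the given
point. Let $\Lambda$ be the Grassmann algebra generated by the $\theta$.
Introduce one more real parameter $\e$, and put
\[
    a=(v,\e)\,,\qquad \om^a=\om(v,\e\theta)\,.
\]
This is a flat form with coefficients in $\Lambda\otimes\fg$, depending
smoothly on $a$. The form $\om^0$ does not involve $\theta$. By
Proposition~\ref{pr.one} it has a flat extension $\alpha$ to $Y$.

Let $W=Y\setminus\operatorname{int}Y_0$. Let $\cV$ be the space of smooth
$\fg$-valued forms on $W$ whose pull-back to $\partial Y_0$ is zero, with
the differential $D=d+\ad\alpha$. \emph{The complex $\cV$ is acyclic.}
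Indeed, by Lemma~\ref{lm.adapt}, $D$ is the sum of $\delta$, $\nabla$ and
terms raising the degree by at least two. So the spectral sequence of the
finite filtration by form degree has
\[
    E_2=H^*(W,\partial Y_0;\cH)=H^*(Y,Y_0;\cH)=0\,.
\]

Next we construct a contraction that gains one derivative. For
$k>\dim W$, let $\cV^k$ be the closure of $\cV$ in the Sobolev norm of
order $k$. Use Hodge theory with relative boundary conditions on
$\partial Y_0$ and absolute ones on $\partial Y$ (see \cite{Lu} and
\cite[Ch.~5, \S9]{Tay}). It gives an odd operator $h_0\colon\cV\to\cV$,
namely $d^*$ applied to the Green operator, which is bounded from $\cV^k$
to $\cV^{k+1}$ for all $k$ and satisfies $dh_0+h_0d=1-\pi$. Here $\pi$ is
the projection onto the finite-dimensional space of harmonic forms.
Therefore
\[
    Dh_0+h_0D=1-K\,,
\]
where $K$ commutes with $D$ and is bounded from $\cV^k$ to $\cV^{k+1}$.
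Thus $K$ is compact on each $\cV^k$, and its generalized eigenvectors
with non-zero eigenvalues are smooth. Let $p$ be its Riesz projection at
$1$. It does not depend on $k$ and commutes with $D$, and $1-K$ is
invertible on its kernel. The finite-dimensional complex $p\cV$ is a
direct summand of $\cV$, so it has an odd contraction $h_1$. The operator
\[
    h=h_0(1-K)^{-1}(1-p)+h_1p
\]
is bounded from $\cV^k$ to $\cV^{k+1}$ for all $k$, and $Dh+hD=1$. From
now on we tensor all spaces and operators with $\Lambda$.

Using a collar, choose odd forms $\beta^a$ on $W$, smooth in $a$, with
$\beta^0=0$ and with the same pull-back to $\partial Y_0$ as
$\om^a-\om^0$. For odd $\eta\in\cV^k$ we have
\begin{gather*}
    \Phi:=\curv(\alpha+\beta^a+\eta)=D\eta+R(a,\eta)\,,\\
    R(a,\eta):=\curv(\alpha+\beta^a)+[\beta^a,\eta]+\eta^2\,.
\end{gather*}
Since $\om^a$ is flat, $R$ is a smooth map to $\cV^k$. At $(0,0)$ it
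vanishes together with its derivative in $\eta$. Fix $k$. By the implicit
function theorem, the equation
\begin{equation}\label{eq.kur}
    \eta=-hR(a,\eta)
\end{equation}
has a solution $\eta^a\in\cV^k$, smooth in $a$ near $0$, with $\eta^0=0$.
Since $h$ gains a derivative, \eqref{eq.kur} shows inductively that
$a\mapsto\eta^a$ is smooth with values in every $\cV^l$, on the same
neighbourhood of $0$. By~\eqref{eq.kur} and the Bianchi identity,
\[
    \Phi=R-DhR=hDR=hD\Phi=-h[\beta^a+\eta^a,\Phi]\,.
\]
For small $a$, the operator applied to $\Phi$ on the right has norm less
than $1$ on $\cV^k$. Hence $\Phi=0$.

We now have flat forms $\om^a$ on $Y_0$ and $\alpha+\beta^a+\eta^a$ on
$W$ with equal pull-backs to $\partial Y_0$. Let $r\colon Y\to Y$ be a
smooth map that shrinks the normal coordinate in a two-sided collar of
$\partial Y_0$, equals the projection onto $\partial Y_0$ in a smaller
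collar, and is the identity outside the collar. The pull-backs of the two
forms by $r$ fit together into a smooth flat form on $Y$. Fix a small
$\e>0$ and substitute $\theta/\e$ for $\theta$. We get a flat family on
$Y$ whose restriction to $Y_0$ is $r^*\om$. This is gauge-equivalent to
$\om$, because $r|_{Y_0}$ is homotopic to the identity of $Y_0$.
\end{proof}

To patch the local extensions we need them to agree with $\om$ exactly.
This is arranged by the next lemma.

\begin{lm}\label{lm.gauge}
Let $X_0$ be an open subset of a manifold $X$ with $H_*(X,X_0;\ZZ)=0$,
and let $A\subset X_0$ be closed in $X$. For every gauge transformation
$g\colon\Pi TX_0\times S\to G$ there is a gauge transformation over $X$
that coincides with $g$ over a neighbourhood of $A$.
\end{lm}

\begin{proof}
The pair $(X,X_0)\times S_\red$ has zero cohomology with all constant
coefficients, and $G_0$ is a connected group. By obstruction theory, the
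underlying map $X_0\times S_\red\to G_0$ of $g$ extends up to homotopy to
$X\times S_\red$. Using the retractions onto the underlying manifolds, we
get a smooth homotopy $g_t$ of gauge transformations over $X_0$, such
that $g_1=g$ and $g_0$ extends to $X$. Substitute $t=\chi(x)$, where
$\chi\colon X\to I$ has support in $X_0$ and equals $1$ near $A$.
\end{proof}

Let $(Y,Y_0)$ be a profinite pair. Then
$Y_0\times I\cup Y\times\partial I\subset Y\times I$ is a profinite
equivalence. Indeed, by van Kampen's theorem, a homomorphism from the
fundamental group of the subspace to a finite group is a pair of
homomorphisms from $\pi_1Y$ that agree on $\pi_1Y_0$. They coincide
by~(P1). Also, the relative homology of finite coverings is only shifted
by one. Repeating the argument, we see that
\begin{equation}\label{eq.cube}
    Y_0\times I^k\,\cup\, Y\times\partial I^k\ \subset\ Y\times I^k
\end{equation}
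is a profinite equivalence for every $k\geq0$.

Put $N=\operatorname{int}Y$, let $M\subset N$ be $Y_0$ with an open
collar added, and fix a flat $S$-family $\om$ on $M$. For an open set
$O\subset S_\red\times\RR^k$, let $\cE_k(O)$ be the set of flat families
over $N\times O$ that coincide with $\om$ near $Y_0\times O$. Here $d$
acts along $N$ and $\RR^k$, the coordinates on $S$ (even and odd) remain
parameters, and $\om$ is pulled back to $M\times\RR^k$. Then $\cE_k$ is a
sheaf of sets. A section over a closed set means a germ along that set.
Fix a smooth triangulation of $S_\red$.

\begin{lm}\label{lm.patch}
Let $\Delta$ be a compact convex polytope contained in a simplex of the
triangulation. For every $k\geq0$, each section $e$ of $\cE_k$ over the
boundary of the polytope $\Delta\times I^k$ extends to $\Delta\times I^k$.
\end{lm}

\begin{proof}
We use induction on $\dim\Delta$, for all $k$ at once.

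Let $\Delta$ be a point $s$. Put $T=(-\e,1+\e)^k$ and
$T_0=T\setminus[\e,1-\e]^k$, so that $T_0$ is empty if $k=0$. Since $Y_0$
and $\partial I^k$ are compact, we can choose $\e$, a smaller collar
neighbourhood $M'$ of $Y_0$, and a neighbourhood $U$ of $s$, so that $e$
and $\om$ together define a flat $U$-family on
\[
    X_0=M'\times T\,\cup\, N\times T_0\ \subset\ X=N\times T\,.
\]
This inclusion is homotopy equivalent to~\eqref{eq.cube}. By
Proposition~\ref{pr.local}, after shrinking $U$ the family is
gauge-equivalent to the restriction of a flat family on $X$. Let
$T_1\subset T_0$ be a compact neighbourhood of $\partial I^k$. By
Lemma~\ref{lm.gauge}, we may assume that the two families are equal near
$Y_0\times T\cup N\times T_1$. This gives the required extension.

Let $\dim\Delta>0$. Choose an even function $\tau$ on $S$ whose
restriction to $\Delta$ is affine with range $[0,1]$. Let $\Delta_a$ be
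the level set $\tau=a$ in $\Delta$. For $a=0,1$, the section $e$ is
already given on $\Delta_a\times I^k$. For $0<a<1$, it is given exactly
on the boundary of $\Delta_a\times I^k$, and it extends over this
polytope by induction. Sections are germs, so in both cases $e$ extends
over the part of $\Delta\times I^k$ where $\tau$ is close to $a$.
Finitely many such parts cover $\Delta\times I^k$. It therefore suffices
to join two extensions $e'$ and $e''$ that are both defined near a level
$a\in(0,1)$.

Let $u$ be an additional coordinate. Define a section of $\cE_{k+1}$ over
the boundary of $\Delta_a\times I^k\times I$ as the pull-back of $e'$
near $u=0$, of $e''$ near $u=1$, and of $e$ near
$\partial(\Delta_a\times I^k)\times I$. By induction it extends over the
whole polytope. By compactness, for small $\e$ the extension is defined
for $|\tau-a|\leq\e$, and it still agrees there with $e'$, $e''$ and $e$
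near the respective parts of the boundary. Substitute
\[
    u=\rho(\tau)\,,\qquad du=0\,,
\]
where $\rho\colon\RR\to I$ is smooth, equals $0$ below $a-\e/2$ and
equals $1$ above $a+\e/2$. The substitution commutes with $d$, because
$\tau$ is a parameter. The result is a section of $\cE_k$ that extends
$e$, equals $e'$ on one side and equals $e''$ on the other.
\end{proof}

\begin{thm}\label{thm.suff}
If $f\colon M\to N$ is a profinite equivalence, then
\[
    f^*\colon\cM(N;G,S)\to\cM(M;G,S)
\]
is bijective for every Lie supergroup $G$ and every supermanifold $S$.
\end{thm}

\begin{proof}
We may assume $S$ connected. Then every gauge transformation is the
product of a constant element of $G_0$ and a gauge transformation with
values in the identity component. So we may assume $G$ connected. By
homotopy invariance we may take $M\subset N$ as above.

Let $\om$ be a flat family on $M$. Lemma~\ref{lm.patch} with $k=0$ and
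induction over the skeleta of $S_\red$ give a global section of $\cE_0$.
It is a flat family on $N$ equal to $\om$ on $Y_0$. Since $Y_0\subset M$
is a homotopy equivalence, $f^*$ is surjective.

Let $\om'$ and $\om''$ be flat families on $N$ with gauge-equivalent
restrictions to $M$. By Lemma~\ref{lm.gauge}, we may assume that they
coincide near $Y_0$. Take $\om=\om'|_M$. Then $\om'$ and $\om''$ define a
section of $\cE_1$ over $S_\red\times\partial I$. By Lemma~\ref{lm.patch}
with $k=1$ and induction over the skeleta, it extends to
$S_\red\times I$. We obtain a flat family on $N\times I$ with ends $\om'$
and $\om''$. By homotopy invariance they are gauge-equivalent.
\end{proof}

\section{Atiyah algebroids and the converse}

Flat odd forms can record bundles that carry no flat connection. We show
this using the description of an Atiyah algebroid by a flat form
\cite[\S4]{Vor}, after enlarging the bundle so that its underlying vector
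bundle becomes trivial. The next lemma does not require finite type.

\begin{lm}\label{lm.bundles}
Let $f\colon M\to N$ be a map of connected manifolds, and let $S$ be a
connected manifold. Suppose that $f^*\colon\cM(N;G,S)\to\cM(M;G,S)$ is
bijective for all $G$. Let $\fk$ be a compact semisimple Lie algebra.
Then $f$ induces a bijection between the isomorphism classes of Lie
algebra bundles with fiber $\fk$ over $N\times S$ and over $M\times S$.
\end{lm}

\begin{proof}
Let $X$ stand for either of the two products. Fix $m\geq2$ greater than
the dimensions of both. Put
\[
    \fh=\fk\oplus(\gl_m\ltimes\RR^m)\oplus\gl_m\,,\qquad
    H=\Aut\fk\times GL_m(\RR)\times GL_m(\RR)\,.
\]
The group $H$ acts on $\fh$ by automorphisms. Its Lie algebra is a
subalgebra of $\fh$ and acts by $\ad$. Let $G$ be the supergroup of
automorphisms of the Grassmann algebra $\Lambda\fh^*$. It is
finite-dimensional, $G_0$ contains $GL(\fh)$, and $\fg$ is the Lie
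superalgebra of vector fields on $\Pi\fh$. Let $C\in\fg_{\bar1}$ be the
Chevalley--Eilenberg differential. For $y\in\fh$, let $\iota_y$ be the
contraction and $L_y=[C,\iota_y]$ the coadjoint action.

\emph{From bundles to forms.} Let $\fa$ be a bundle with fiber $\fk$ over
$X$, and let $[\fa]$ be its class in the ring $\widetilde{KO}(X)$ of
stable real vector bundles. This ring is nilpotent, so the equation
$x+2x^2=-[\fa]$ has a unique solution. Since $m>\dim X$, the classes $x$
and $-x$ are represented by bundles $F$ and $F'$ of rank $m$, unique up
to isomorphism. The triple $(\fa,F,F')$ defines a principal $H$-bundle.
The associated bundle with fiber $\fh$ is
$\fa\oplus\End F\oplus F\oplus\End F'$. Its stable class is
\[
    [\fa]+(2mx+x^2)+x+(-2mx+x^2)=0\,,
\]
and its rank exceeds $\dim X$. So it is trivial as a vector bundle.

Choose a connection in the $H$-bundle along the first factor of $X$, with
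local connection forms $A_i$. The Cartan relations give
\[
    \om_i:=\exp(\iota_{A_i})\cdot C
    =C+L_{A_i}-\iota_{\curv A_i}\,.
\]
The first expression shows that $\om_i$ is flat. The second shows that
$\om_i=z_{ij}\cdot\om_j$, where $z_{ij}$ are the transition functions,
regarded as maps to $GL(\fh)$. A trivialization of the vector bundle
gives $z_{ij}=g_ig_j^{-1}$, so the forms $g_i^{-1}\cdot\om_i$ define a
global flat $S$-family. Another trivialization changes it by a gauge
transformation. Any two connections are joined by a connection over the
cylinder. So by homotopy invariance the gauge class $\om(\fa)$ depends
only on the isomorphism class of $\fa$. It commutes with pull-back
by~$f$.

\emph{From forms to bundles.} Say that a flat family has \emph{type $C$}
if its component $\om_0$ of form degree zero takes values in the
$G_0$-orbit of $C$. The group $G_0$ preserves the filtration of
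$\Lambda\fh^*$ by the powers of the maximal ideal. Hence the quadratic
part of the vector field $\om_0$ makes $X\times\fh$ a locally trivial
bundle of Lie algebras isomorphic to $\fh$. Gauge transformations induce
isomorphisms of such bundles. The sum of the compact simple ideals of
$\fh$ is $\fk$, so we obtain a bundle with fiber $\fk$. This construction
commutes with pull-back and takes $\om(\fa)$ back to $\fa$.

Injectivity on bundles now follows from injectivity on gauge classes. For
surjectivity, take $\fa$ over $M\times S$ and write $\om(\fa)=f^*\om$.
Since $N$ is connected and $\om_0$ is parallel along $N$, the family
$\om$ has type $C$. The corresponding bundle pulls back to $\fa$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm.main}
Let $f\colon M\to N$ be a map of connected supermanifolds of finite type.
The map
\[
    f^*\colon\cM(N;G,S)\to\cM(M;G,S)
\]
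is bijective for all finite-dimensional Lie supergroups $G$ and all
supermanifolds $S$ if and only if $f$ is a profinite equivalence.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{thm.suff}. For necessity we may assume that
$M$ and $N$ are ordinary manifolds. Let $n\geq5$, so that $\so(n)$ is
simple. A Lie algebra bundle with fiber $\so(n)^r$ is the same as an
$r$-sheeted covering, formed by the simple ideals of the fibers, together
with a bundle with fiber $\so(n)$ over this covering.

(P1) The set of isomorphism classes of $r$-sheeted coverings is a natural
retract of the set of classes of such bundles. By Lemma~\ref{lm.bundles},
$f^*$ is therefore bijective on isomorphism classes of finite coverings.
Since every finite covering of $M$ is a pull-back,
$\widehat{\pi_1M}\to\widehat{\pi_1N}$ is injective. If $f^*N'$ is a
disjoint union of two coverings, then both are pull-backs, and so $N'$ is
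itself a disjoint union. Thus connected coverings stay connected, which
means that the map of completions is surjective.

(P2) Let $N'\to N$ be a connected finite covering and $M'=f^*N'$. For a
connected manifold $S$, bundles with fiber $\so(n)$ have two properties:
\begin{itemize}
\item[(i)] every bundle over $M'\times S$ is a pull-back from $N'\times S$;
\item[(ii)] a bundle over $N'\times S$ with trivial pull-back is trivial.
\end{itemize}
For (i), regard the bundle as one with fiber $\so(n)^r$ over $M\times S$
and apply Lemma~\ref{lm.bundles}. We obtain a bundle over a covering of
$N\times S$, and an identification of the pull-back of this covering with
$M'\times S$. By (P1), the identification comes from an isomorphism of
the covering with $N'\times S$. For (ii), the same lemma shows that the
bundle is isomorphic to the trivial one up to a deck transformation,
hence trivial.

Put $A_n=\Aut\so(n)$ and consider
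\[
    \varphi\colon\Map(N',\BB A_n)\to\Map(M',\BB A_n)\,,
\]
with the constant maps as base points. By (ii), only the base component
is mapped to the base component, and $\varphi$ is injective on homotopy
groups. For $k\geq2$, the group $\pi_k$ of the target is finitely
generated, as $M'$ has finite type. Represent a set of generators by a
map from a finite wedge of spheres, and apply (i) to a manifold $S$
homotopy equivalent to this wedge. We find that the translates of all the
generators by a single element of $\pi_1$ lie in the image of
$\varphi_*$. These translates again generate. So $\varphi$ is bijective
on $\pi_k$ for $k\geq2$.

Let $Q$ be the mapping cone of $M'\to N'$. The homotopy fiber of
$\varphi$ is the space of based maps $Q\to\BB A_n$. Hence
$[\Sigma^kQ,\BB A_n]=0$ for $k\geq2$. These suspensions are
$2$-connected, and $\BB SO(n)\to\BB A_n$ is bijective on $\pi_i$ for
$i\geq3$. So $[\Sigma^kQ,\BB SO(n)]=0$ for all $k\geq2$ and $n\geq5$.
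The fibration $\Sph^n\to\BB SO(n)\to\BB SO(n+1)$ now gives
$[\Sigma^kQ,\Sph^n]=0$ in the same range.

Suppose that $\widetilde H^j(Q;\ZZ)\neq0$, and take the largest such $j$.
By the Hopf classification theorem,
$[\Sigma^5Q,\Sph^{j+5}]\cong\widetilde H^j(Q;\ZZ)$, a contradiction.
Hence $Q$ is acyclic, which proves (P2).
\end{proof}

\section{Non-Abelian Poincar\'e lemma}

A flat $S$-family on a point is an odd $\fg$-valued function $C$ on $S$
with $C^2=0$. The map from $M$ to a point has a section, so it always
induces an injection on gauge classes. It induces a surjection precisely
when~\eqref{eq.const} holds for all flat families. Thus
Theorem~\ref{thm.main} gives the following statement.

\begin{thm}[Non-Abelian Poincar\'e lemma for families]\label{thm.fam}
For a connected supermanifold $M$ of finite type, the following are
equivalent.
\begin{enumerate}
\item For every finite-dimensional $G$ and every $S$, each flat
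$S$-family on $M$ can be written as
\[
    \om=gCg^{-1}-dg\,g^{-1}\,,
\]
where $g\colon\Pi TM\times S\to G$ and $C$ depends only on the parameters.
\item $\widetilde H_*(M;\ZZ)=0$, and $\pi_1M$ has no non-trivial finite
quotients.
\end{enumerate}
\end{thm}

For individual forms we can treat all supermanifolds.

\begin{thm}[Non-Abelian Poincar\'e lemma for individual forms]
\label{thm.single}
Let $M$ be any connected supermanifold. Every flat odd form on $M$ is
gauge-equivalent to a constant, for every finite-dimensional $G$, if and
only if
\begin{itemize}
\item[(a)] $H^k(M;\RR)=0$ for $k>0$;
\item[(b)] $\pi_1M$ has no non-trivial finite-dimensional real
representations;
\item[(c)] every principal bundle over $M_\red$ whose structure group is
a compact connected Lie group is trivial.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $M=M_\red$.

Suppose that (a)--(c) hold. We may assume $G$ connected. By
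Lemma~\ref{lm.adapt}, a flat form $\om$ is adapted to a $C$-structure
$P$. By (b) and Lemma~\ref{lm.mono}(b), the monodromy $\pi_1M\to Z/B$ is
trivial. So $P$ reduces to the connected Lie group $B$, and further to a
maximal compact subgroup of $B$. By (c), $P$ is trivial. After a gauge
transformation, $\om$ is therefore adapted to the $C$-structure given by
the single map $g=1$. So is the constant form $C$.

Take this $C$-structure on $Y=M\times\RR$, and let $Y_0$ be the union of
the sets $t\leq0$ and $t\geq1$. Put the form $\om$ on the first set and
$C$ on the second. The system $\cH$ is constant, and by (a)
\[
    H^k(Y,Y_0;\cH)=H^{k-1}(M;\cH)=0\qquad(k\geq3)\,.
\]
Lemma~\ref{lm.higher} gives a flat form on $M\times I$ joining $\om$ to
$C$. So they are gauge-equivalent.

Conversely, suppose that all flat forms are gauge-equivalent to
constants. The additive supergroup $\RR^{1|1}$ gives (a). By
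Lemma~\ref{lm.bundles}, with $N$ and $S$ points, all bundles of compact
semisimple Lie algebras over $M$ are trivial. Hence all finite coverings
of $M$ are trivial. So are all principal bundles with a compact connected
adjoint structure group, since such a group is the identity component of
some $\Aut\fk$. This includes $SO(n)$ for odd $n\geq3$.

It follows that a flat vector bundle is orientable, and becomes trivial
as a vector bundle after adding a trivial flat summand. Its connection is
then a flat $\gl_n$-valued $1$-form. This form is gauge-equivalent to the
only odd constant, which is zero. This proves~(b).

By (b), $H_1(M;\ZZ)=0$. So $H^2(M;\ZZ)$ embeds in $H^2(M;\RR)$ and
vanishes. Let $K$ be compact and connected. Its quotient by the centre is
an adjoint group, so every $K$-bundle reduces to the centre. The centre
is the product of a torus and a finite group, and bundles with such
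groups are trivial by the above. This proves~(c).
\end{proof}

\begin{rem}
If $\pi_1M$ is finitely generated, (b) means that it has no non-trivial
finite quotients, since finitely generated linear groups are residually
finite. If $M$ is acyclic over $\ZZ$, then (a) holds, and (c) holds by
obstruction theory.
\end{rem}

\section{Examples}

\begin{ex}\label{ex.higman}
The \textbf{Higman group}
\[
    \Gamma=\langle a_i,\ i\in\ZZ/4 \mid a_i^{-1}a_{i+1}a_i=a_{i+1}^2\rangle
\]
is infinite and has no non-trivial finite quotients~\cite{Hig}. The
$2$-complex of this presentation is acyclic, since its cellular boundary
map from $2$-chains to $1$-chains is invertible. Thickening it, we get in
each dimension $n\geq4$ a manifold with fundamental group $\Gamma$ on
which the non-Abelian Poincar\'e lemma holds in all families.
\end{ex}

\begin{ex}
For $n\geq4$, the boundary $T$ of an $(n+1)$-dimensional thickening of
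the same complex is a homology $n$-sphere with fundamental group
$\Gamma$. Let $N$ be a closed connected $n$-manifold. The finite
coverings of $N\#T$ are obtained from those of $N$ by connected sums with
copies of $T$. So the collapse map $N\#T\to N$ is a profinite
equivalence, and it is not a homotopy equivalence. Every flat family on
$N\#T$ is gauge-equivalent to the pull-back of a flat family on $N$,
which is unique up to gauge equivalence.
\end{ex}

\begin{ex}
Let $M$ be homotopy equivalent to the \textbf{Moore space}
$\Sph^4\cup_qe^5$, with $q\geq3$ odd. For a compact connected Lie group
$K$ there is an exact sequence
\[
    \pi_4K\xrightarrow{\,q\,}\pi_4K\to[M,\BB K]\to
    \pi_3K\xrightarrow{\,q\,}\pi_3K\,.
\]
The group $\pi_3K$ is free Abelian and $\pi_4K$ is a finite
$2$-group~\cite{Mim}. So all $K$-bundles are trivial. Thus $M$ is simply
connected and non-contractible, and every flat odd form on it is
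gauge-equivalent to a constant. By Theorem~\ref{thm.fam}, the statement
for families fails on $M$.

If instead $M\simeq\Sph^3\cup_qe^4$, then $SU(2)$-bundles are classified
by $H^4(M;\ZZ)=\ZZ/q$. The lemma now fails for individual forms, although
$M$ is simply connected and all closed forms of positive degree on it are
exact. So (c) does not follow from (a) and (b).
\end{ex}

\begin{ex}
Consider a \textbf{transitive Lie algebroid} over a manifold $M$
satisfying (a)--(c). By (b) and (c), the kernel of the anchor is a
trivial vector bundle $M\times V$. As in \cite[Example~4.2]{Vor}, the
algebroid is described by a differential $d+\om$ of weight one on
$\Omega(M)\otimes\Lambda V^*$, where $\om$ takes values in the vector
fields on $\Pi V$. Theorem~\ref{thm.single} gives an even
$\Omega(M)$-linear automorphism $g$ of this algebra with
$(d+\om)g=g(d+C)$. Here $C$ is the value of $\om$ at a base point, so it
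has weight one. The automorphism $g$ takes $V^*$ to odd elements, so it
does not lower weights. Its part of weight zero is therefore an
automorphism satisfying the same equation. Hence the algebroid is
globally isomorphic to the product of $TM$ and a Lie algebra. For
contractible $M$ this is classical~\cite{Mac}.
\end{ex}

The last two examples concern the hypotheses of Theorem~\ref{thm.fam}.

\begin{ex}
\emph{The group must be finite-dimensional.} If $\pi_1M\neq1$, it has a
non-trivial representation in an infinite-dimensional Hilbert space. The
associated flat bundle is trivial as a bundle, by Kuiper's theorem that
the general linear group of this space is contractible~\cite{Kui}. We get
a flat $1$-form with non-trivial monodromy. So if Banach--Lie groups are
admitted in condition (1) of Theorem~\ref{thm.fam}, then $M$ must be
simply connected as well as acyclic, that is, contractible.
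\end{ex}

\begin{ex}\label{ex.inf}
\emph{Finite type cannot simply be omitted.} Take generators $a_w$
indexed by the finite binary words $w$, with the relations
$a_w=[a_{w0}^{k!},a_{w1}^{k!}]$, where $k$ is the length of $w$. The
presentation complex is countable and acyclic, so it is homotopy
equivalent to an acyclic manifold. In a finite quotient all $a_w$ with
long $w$ are trivial, and hence all $a_w$ are. On the other hand, every
element of $SU(2)$ is a commutator and has roots of all orders. So the
group has a non-trivial homomorphism to $SU(2)$. The manifold
satisfies~\eqref{eq.crit}, but violates condition (b) of
Theorem~\ref{thm.single}.
\end{ex}

\section{Discussion}

We have shown that, for spaces of finite type and finite-dimensional
supergroups, the maps preserving gauge classes of flat families are
exactly the profinite equivalences (Theorem~\ref{thm.main}). We have also
found the exact range of the non-Abelian Poincar\'e lemma for families on
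supermanifolds of finite type (Theorem~\ref{thm.fam}), and for individual
forms on all connected supermanifolds (Theorem~\ref{thm.single}). We do
not have a criterion for families on manifolds of infinite type; see
Example~\ref{ex.inf}. Our criteria concern all $G$ at once, and weaker
conditions may suffice for a particular $G$.

Voronov's lemma has been followed by local results for other
coefficients. Demessie and S\"amann~\cite{DS} treat flat connective
structures on higher principal bundles over contractible patches.
\v{S}evera and \v{S}ira\v{n}~\cite{SS} solve the Maurer--Cartan equation
of a non-negatively graded $Q$-manifold on star-shaped domains. Both
proofs use a contraction of the domain.

The closest global results that we know concern linear superconnections.
Block and Smith~\cite{BS} identify $\ZZ$-graded flat superconnections on
a compact manifold with infinity-local systems. Chuang, Holstein and
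Lazarev~\cite{CHL} extend this to non-compact manifolds. They also show
that Maurer--Cartan moduli of differential graded algebras are invariants
of strong homotopy type, but not of quasi-isomorphism type.
Theorem~\ref{thm.main} finds the precise invariance in the case of
differential forms on spaces of finite type. The correspondences
of~\cite{BS,CHL} classify superconnections up to homotopy equivalence,
which ignores contractible summands. They do not address strict gauge
equivalence for a general $G$, or its smooth dependence on parameters.
These are the sources of condition (c) and of the integral homology in
our criteria.

For representations of the fundamental group, the corresponding
statement is Grothendieck's theorem~\cite{Gro}, which we have used; see
also~\cite{JL}. Theorem~\ref{thm.main} may be viewed as its analog for
flat superconnections, with the whole homotopy type in place of $\pi_1$.
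Acyclic groups without finite quotients, as in Example~\ref{ex.higman},
are a standard tool in that subject~\cite{Bri}.

\begin{rem}
Several of our methods are adapted from elsewhere. For transitive Lie
algebroids, the first obstruction in Lemma~\ref{lm.higher} corresponds to
Mackenzie's obstruction class~\cite{Mac}, and a change of topology like
that from $Z$ to $Z^\flat$ appears in the description of couplings by Li
and Mishchenko~\cite{LM}. The induction on degree is of the kind used by
Goldman and Millson~\cite{GM}. Equation~\eqref{eq.kur} and the use of the
Bianchi identity after it are Kuranishi's method~\cite{Kur}.
Lemma~\ref{lm.patch} is a smooth version of Weiss's lemma that a
microfibration with weakly contractible fibers is a fibration~\cite{Wei}.
\end{rem}

\end{document}
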